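\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\re{\mathbb{R}}
\def\e{\varepsilon}
\def\pd{\partial}
\def\la{\lambda}
\def\B{\mathcal{B}}
\def\Ci{C_N^{\infty}}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title[Hardy's inequality in a limiting case]{Hardy's inequality in a limiting case: necessary and sufficient conditions on the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega \subset \re^N$, $N \ge 2$, be a bounded domain, let $R = \sup_{\Omega}|x|$, and let $C_N(\Omega)$ be the best constant in
$\int_\Omega |\nabla u|^N dx \ge C \int_\Omega |u|^N (|x| \log \frac{R}{|x|})^{-N} dx$ on $W^{1,N}_0(\Omega)$.
We introduce a capacity density $\kappa(\Omega) \in [0,\infty]$ of the complement of $\Omega$.
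With no regularity assumption, we prove that $C_N(\Omega) > (\frac{N-1}{N})^N$ if and only if $\kappa(\Omega) > 0$,
and that the best constant is attained on every subdomain with the same $R$ if and only if $\kappa(\Omega) = \infty$.
These criteria replace the sufficient conditions of Byeon and Takahashi.
For domains with conical points, including all polyhedra that omit the origin, a minimizer exists if and only if $C_N(\Omega)$ is below the constants of the tangent cones.
The rate at which the domain is required to approach these cones is sharp.
\end{abstract}

\subjclass[2020]{Primary 35A23; Secondary 26D10, 31C45.}
\keywords{Hardy's inequality in a limiting case, best constants, capacity.}

\maketitle

\section{Introduction}

For $1<p<\infty$ and $u \in C_0^\infty(0,\infty)$, Hardy's inequality reads
\begin{equation}
\label{1D}
\int_0^\infty |u'|^p \, dt \ge \Big( \frac{p-1}{p} \Big)^p \int_0^\infty \frac{|u|^p}{t^p} \, dt .
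\end{equation}
The same constant is sharp on the half-space $\re^N_+$ with the weight $x_N^{-p}$.
On a bounded domain, with $d(x) = {\rm dist}(x, \re^N \setminus \Omega)$, one asks for the best constant in
\begin{equation}
\label{geometric}
\int_\Omega |\nabla u|^p \, dx \ge c_p(\Omega) \int_\Omega \frac{|u|^p}{d^p} \, dx, \qquad u \in W^{1,p}_0(\Omega).
\end{equation}
If $\Omega$ is of class $C^2$, then $c_p(\Omega)$ is attained exactly when it is less than $(\frac{p-1}{p})^p$.
This is due to Marcus, Mizel and Pinchover \cite{MMP} and Marcus and Shafrir \cite{MS}; see \cite{LP}, \cite{DPD} for $C^{1,\gamma}$ domains.

Now let $\Omega \subset \re^N$, $N \ge 2$, be any bounded domain and $R = \sup_{x \in \Omega}|x|$.
Using \eqref{1D} along rays, with $p = N$ and $t = \log (R/|x|)$, one obtains Hardy's inequality in a limiting case:
\begin{equation}
\label{Hardy}
C_N(\Omega) \equiv \inf_{u \in W^{1,N}_0(\Omega) \setminus \{0\}} \frac{\int_\Omega |\nabla u|^N dx}{\int_\Omega W_R |u|^N dx}
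\ge \Lambda \equiv \Big( \frac{N-1}{N} \Big)^N,
\end{equation}
where $W_R(x) = (|x| \log \frac{R}{|x|})^{-N}$.
Ioku and Ishiwata \cite{II} showed that $C_N(B_R) = \Lambda$ and that this value is not attained.
Extension by zero then shows that no domain with $C_N(\Omega) = \Lambda$ has a minimizer.

General domains were studied by Byeon and Takahashi \cite{BT}.
They proved that $C_N(\Omega) = \Lambda$ if $0 \in \Omega$, or if $\Omega$ contains a ball touching $\pd B_R$.
In the other direction, put $m(r) = \mathcal{H}^{N-1}(\Omega \cap \pd B_r)$ and
\[
m_0 = \limsup_{r \to 0} \frac{m(r)}{r^{N-1}}, \qquad m_R = \limsup_{r \to R} \frac{m(r)}{(R-r)^{N-1}} .
\]
Assuming $m_0 < |S^{N-1}|$, their main results \cite[Theorems 4 and 5]{BT} give $C_N(\Omega) > \Lambda$ if $m_R < \infty$, and a minimizer if $m_R = 0$.
They also found a planar domain with $C_2(\Omega) > 1/4$ and no minimizer.
Sano \cite{Sano} treated related quotients with other exponents and weights.
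We know of no earlier condition on a general domain that is both necessary and sufficient for $C_N(\Omega) > \Lambda$.

Our first aim is to give such a condition. Equip $M = B_R \setminus \{0\}$ with the complete metric
\[
g = \frac{|dx|^2}{|x|^2 (\log \frac{R}{|x|})^2},
\]
whose volume element is $dV = W_R \, dx$.
Let $\B(x,\rho)$ be its closed balls and $V(x,\rho)$ their volumes.
For a compact set $F \subset M$, call $\eta$ \emph{admissible} if it is Lipschitz, has compact support in $B_R$, takes values in $[0,1]$, and equals $1$ near $F$.
The conformal capacity $\capa F$ is the infimum of $\int |\nabla \eta|^N dx$ over admissible $\eta$. Define
\[
k(x,\rho) = \frac{\capa (\B(x,\rho) \setminus \Omega)}{V(x,\rho)}, \qquad
\kappa_\rho = \liminf_{x \to \pd M} k(x,\rho), \qquad
\kappa(\Omega) = \sup_{\rho > 0} \kappa_\rho ,
\]
where $x \to \pd M$ means $\min \{ |x|, R - |x| \} \to 0$.
Theorems \ref{theorem-strict}, \ref{theorem-compact} and \ref{theorem-nonexistence} divide all bounded domains into three classes.
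\begin{itemize}
\item If $\kappa(\Omega) = 0$, then $C_N(\Omega) = \Lambda$ and there is no minimizer.
\item If $0 < \kappa(\Omega) < \infty$, then $C_N(\Omega) > \Lambda$, and some subdomains with the same $R$ have no minimizer.
\item If $\kappa(\Omega) = \infty$, then $C_N(\Omega) > \Lambda$, and $\Omega$ and all its subdomains with the same $R$ have minimizers.
\end{itemize}
The hypotheses of \cite{BT} pass to such subdomains. Among all conditions with this property, $\kappa(\Omega) = \infty$ is therefore the weakest that guarantees a minimizer.

For arbitrary domains of the middle class we give no geometric criterion for attainability.
Theorem \ref{theorem-nonexistence} shows that it cannot be decided from the shape of $\Omega$ near $\pd M$, even if the value $C_N(\Omega)$ is also known.
For domains with conical points, however, the analogue of the theorem of \cite{MMP} holds (Theorem \ref{theorem-conical}).
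We allow a distortion $o(|\log r|^{-2})$ at distance $r$ from a vertex, and the result is false with $O(|\log r|^{-2})$ in every dimension (Theorem \ref{theorem-example}).

Capacity criteria of this type go back to Molchanov \cite{Molchanov} and Maz'ya \cite{Mazya}, and Theorem \ref{theorem-compact} is a version of their compactness criterion.
Principal frequencies are estimated through capacity in \cite{MazyaShubin}, \cite{BB} for Euclidean sets, and in \cite{ABM} for manifolds with Ricci curvature bounded below.
Those estimates hold up to constant factors, so they do not separate $C_N(\Omega)$ from $\Lambda$.
For that purpose we combine Maz'ya's local inequality with the ground state substitution (see \cite{BFT}) and with exponential test functions like those of Brooks \cite{Brooks}.
Linear Hardy problems on perturbed cones were studied by Pinchover and Tintarev \cite{PT}.
Our proof for conical points uses Picone's identity \cite{AH} and a Riccati inequality, as in oscillation theory, in place of the subsolutions of \cite{MMP}, \cite{LP}.

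The paper is arranged as follows.
The criteria $\kappa > 0$ and $\kappa = \infty$ are proved in \S 2.
In \S 3 we derive conditions that involve only distances, and recover the two theorems of \cite{BT}.
Conical points are the subject of \S 4.
In \S 5 we construct subdomains without minimizers, using an intermediate value property proved in the Appendix.

We close with notation. We write $\alpha = \frac{N-1}{N}$ and
\[
E(u) = \int |\nabla u|^N dx = \int_M |\nabla_g u|^N dV, \qquad H(u) = \int_M |u|^N dV .
\]
Euclidean open balls are $B_r(y)$, with $B_r = B_r(0)$, and $d_g$ is the distance of $g$.
For an open set $U \subset \Omega$, $C_N(U)$ is defined with the same weight $W_R$, and $\inf \emptyset = \infty$.
We put
\[
M_\delta = \{ \delta \le |x| \le R - \delta \}, \qquad \Ci(\Omega) = \lim_{\delta \to 0} C_N(\Omega \setminus M_\delta) \ \ge \ C_N(\Omega).
\]
Functions are extended by zero. Since a point has zero $N$-capacity, $C_0^\infty(U \setminus \{0\})$ is dense in $W^{1,N}_0(U)$.
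The positive constants $c$ and $C$ may change at each occurrence.

\section{Hardy's inequality for arbitrary domains}

This section characterizes first the strict inequality and then compactness.
We begin with the geometry of $M$. With $x = Re^{-t}\omega$ and $\sigma = -\log t$, we have
\[
g = t^{-2}(dt^2 + d\omega^2) = d\sigma^2 + e^{2\sigma} d\omega^2, \qquad \sigma \in \re, \ \omega \in S^{N-1}.
\]
Thus $M$ is complete and $\log t$ is $1$-Lipschitz.
The radial and tangential sectional curvatures are $-1$ and $e^{-2\sigma} - 1$, so ${\rm Ric} \ge -(N-1)g$.
Hence the Bishop--Gromov inequalities and Buser's Poincar\'e inequality hold, see \cite[\S 5.6]{SC}.
That is, with $v_0(\rho) = |S^{N-1}| \int_0^\rho \sinh^{N-1} r \, dr$,
\begin{gather}
\label{BG}
V(x,\rho) \le v_0(\rho), \qquad \frac{V(x,\rho')}{V(x,\rho)} \le \frac{v_0(\rho')}{v_0(\rho)} \quad (\rho \le \rho'), \\
\label{Buser}
\int_{\B(x,\rho)} |v - \bar v|^N dV \le C \rho^N e^{C\rho} \int_{\B(x,\rho)} |\nabla_g v|^N dV,
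\end{gather}
where $\bar v$ is the mean of $v$ over the ball and $C = C(N)$.
If $\rho \le \rho_0$ and $\{x_i\}$ is a maximal $\rho$-separated set, then by \eqref{BG} the balls $\B(x_i,2\rho)$ cover $M$ with multiplicity at most $C(N,\rho_0)$.
We call this a \emph{$\rho$-covering}.

The following is Maz'ya's inequality \cite{Mazya} in our setting.

\begin{proposition}
\label{prop-Mazya}
For $0 < \rho \le \rho_0$, $x \in M$ and $v \in C_0^\infty(\Omega \setminus \{0\})$,
\[
k(x,\rho) \int_{\B(x,2\rho)} |v|^N dV \le C(N,\rho_0) \int_{\B(x,2\rho)} |\nabla_g v|^N dV .
\]
\end{proposition}

\begin{proof}
Let $I$ be the integral on the right and $\bar v$ the mean of $v$ over $\B(x,2\rho)$.
Put $F = \B(x,\rho) \setminus \Omega$ and $\zeta = \min \{ 1, (2 - d_g(x,\cdot)/\rho)_+ \}$.
By truncation, $\capa F \le E(\eta)$ for every Lipschitz $\eta$ with compact support in $B_R$ that equals $1$ on $F$.
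The choice $\eta = \zeta$ and \eqref{BG} give $k(x,\rho) \le C\rho^{-N}$.
If $\bar v \ne 0$, the choice $\eta = \zeta (1 - v/\bar v)$ and \eqref{Buser} give
$|\bar v|^N \capa F \le E(\zeta(\bar v - v)) \le CI$. Therefore
\[
k(x,\rho) \int_{\B(x,2\rho)} |v|^N dV \le C |\bar v|^N \capa F + C \rho^{-N} \int_{\B(x,2\rho)} |v - \bar v|^N dV \le CI . \qedhere
\]
\end{proof}

We shall also use the following consequence of Taylor's formula, valid for $p,q \in \re^N$:
\begin{equation}
\label{L}
\begin{aligned}
L(p,q) &\equiv |q|^N + (N-1)|p|^N - N|p|^{N-2} p \cdot q \\
&\ge c \, (|p| + |q|)^{N-2} |p-q|^2 \ge c \, |p-q|^N .
\end{aligned}
\end{equation}

\begin{theorem}
\label{theorem-strict}
For every bounded domain $\Omega \subset \re^N$, the following are equivalent:
\begin{enumerate}
\item[(a)] $C_N(\Omega) > \Lambda$;
\item[(b)] $\Ci(\Omega) > \Lambda$;
\item[(c)] $\kappa(\Omega) > 0$;
\item[(d)] $\inf_{x \in M} k(x,\rho) > 0$ for some $\rho > 0$.
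\end{enumerate}
Moreover, $C_N(\Omega) \ge \Lambda + c(N,\rho) \inf_{x \in M} k(x,\rho)$ for every $\rho > 0$.
\end{theorem}

\begin{proof}
We first prove the last estimate, which gives (d) $\Rightarrow$ (a).
The function $h = t^\alpha$ solves $-{\rm div}(|\nabla h|^{N-2} \nabla h) = \Lambda W_R h^{N-1}$ in $M$.
Write $u \in C_0^\infty(\Omega \setminus \{0\})$ as $u = hv$. Testing the equation with $h|v|^N$ and using \eqref{L}, we find
\[
E(u) - \Lambda H(u) = \int L(v \nabla h, \nabla u) \, dx \ge c \int_M h^N |\nabla_g v|^N dV .
\]
On a ball of radius $2\rho$, $h$ varies by a factor of at most $e^{4\rho}$.
We may thus insert the weight $h^N$ on both sides of Proposition \ref{prop-Mazya}. Summing over a $\rho$-covering, we obtain
\begin{equation}
\label{gap}
E(u) - \Lambda H(u) \ge c(N,\rho) \, H(u) \, \inf \{ k(x,\rho) \mid d_g(x, {\rm supp}\, u) \le 2\rho \},
\end{equation}
and the estimate follows.

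The implication (a) $\Rightarrow$ (b) is trivial.
If (c) holds, then for some $\rho$ we have $k(y,\rho) \ge c$ for all $y$ outside a compact set.
Every $x \in M$ is within a fixed distance $\rho_1$ of such a point $y$.
Then $\B(y,\rho) \subset \B(x,\rho+\rho_1) \subset \B(y,\rho+2\rho_1)$, and \eqref{BG} gives (d) for the radius $\rho + \rho_1$.

It remains to prove (b) $\Rightarrow$ (c). Suppose that $\kappa(\Omega) = 0$, and fix $\beta > \alpha$ and $\rho \ge 2$.
Choose $x_n \to \pd M$ and $\eta_n$ admissible for $\B(x_n,\rho) \setminus \Omega$ with $E(\eta_n) = o(V(x_n,\rho))$. Put
\[
\phi_n = \big( e^{-\beta d_g(x_n,\cdot)} - e^{-\beta \rho} \big)_+ .
\]
By \eqref{BG},
\[
H(\phi_n) \ge (e^{-\beta} - e^{-2\beta})^N V(x_n,1) \ge c_\beta \, e^{-(N-1)\rho} V(x_n,\rho).
\]
Since $|\nabla_g \phi_n| \le \beta (\phi_n + e^{-\beta\rho})$ on $\B(x_n,\rho)$, Minkowski's inequality gives
\[
E(\phi_n)^{1/N} \le \beta \big( 1 + C_\beta e^{-(\beta - \alpha)\rho} \big) H(\phi_n)^{1/N}.
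\]
Also $\Lambda H(\eta_n) \le E(\eta_n) = o(H(\phi_n))$.
The functions $u_n = (\phi_n - \eta_n)_+$ have compact support in $\Omega \cap \B(x_n,\rho)$, and this set misses any given $M_\delta$ for large $n$.
They satisfy $|\nabla u_n| \le |\nabla \phi_n| + |\nabla \eta_n|$ and $\phi_n \le u_n + \eta_n$. Hence
\[
\Ci(\Omega)^{1/N} \le \limsup_{n \to \infty} \Big( \frac{E(u_n)}{H(u_n)} \Big)^{1/N} \le \beta \big( 1 + C_\beta e^{-(\beta - \alpha)\rho} \big).
\]
Letting $\rho \to \infty$ and then $\beta \downarrow \alpha$, we get $\Ci(\Omega) \le \Lambda$.
\end{proof}

We turn to minimizers. If $u$ is a minimizer, then so is $|u|$, which solves
$-{\rm div}(|\nabla w|^{N-2} \nabla w) = C_N(\Omega) W_R w^{N-1}$.
By the local regularity and the Harnack inequality of \cite{Serrin},
\begin{equation}
\label{positive}
|u| \text{ is continuous and positive in } \Omega \setminus \{0\}.
\end{equation}
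The next proposition is the usual spectral gap principle (compare \cite{MMP}, \cite{PT}, \cite{LP}), in the form that we need.

\begin{proposition}
\label{prop-weak}
Let $u_n \rightharpoonup u$ in $W^{1,N}_0(\Omega)$ and $H(u_n) \to 1$.
\begin{enumerate}
\item[(i)] If $u = 0$, then $\liminf E(u_n) \ge \Ci(\Omega)$.
\item[(ii)] If $u \ne 0$ and $E(u_n) \to C_N(\Omega)$, then $u$ is a minimizer.
\end{enumerate}
In particular, $C_N(\Omega)$ is attained if $C_N(\Omega) < \Ci(\Omega)$.
\end{proposition}

\begin{proof}
Take $\zeta \in C_0^\infty(M)$ with $0 \le \zeta \le 1$ and $\zeta = 1$ near $M_\delta$.

(i) Rellich's theorem gives $H((1-\zeta)u_n) \to 1$ and $E((1-\zeta)u_n) \le E(u_n) + o(1)$.
So $\liminf E(u_n) \ge C_N(\Omega \setminus M_\delta)$ for every $\delta$.

(ii) The functional $J = E - C_N(\Omega) H$ is nonnegative, and $J'$ is Lipschitz on bounded sets.
Thus $J(u_n) \to 0$ implies $J'(u_n) \to 0$ in the dual norm. Testing with $\zeta (u_n - u)$ and using Rellich's theorem, we get
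\[
\int \zeta \, \big( |\nabla u_n|^{N-2} \nabla u_n - |\nabla u|^{N-2} \nabla u \big) \cdot \nabla (u_n - u) \, dx \to 0 .
\]
Hence $\nabla u_n \to \nabla u$ in $L^N_{loc}(M)$. It follows that $J'(u) = 0$, and so $NJ(u) = J'(u)u = 0$.
\end{proof}

\begin{theorem}
\label{theorem-compact}
For every bounded domain $\Omega \subset \re^N$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa(\Omega) = \infty$;
\item[(b)] $\Ci(\Omega) = \infty$;
\item[(c)] the embedding $W^{1,N}_0(\Omega) \subset L^N(\Omega, W_R \, dx)$ is compact.
\end{enumerate}
If they hold, then $C_N(\Omega) > \Lambda$ and $C_N(\Omega)$ is attained.
\end{theorem}

\begin{proof}
Proposition \ref{prop-weak}(i) gives (b) $\Rightarrow$ (c).
If (b) fails, there is a bounded sequence with $H(u_n) = 1$ and $u_n = 0$ on $M_{1/n}$, so (c) fails.

Assume (a). For $\rho \ge 1$, a cut-off function and \eqref{BG} give
$k(x,\rho) \le V(x,\rho+1)/V(x,\rho) \le C(N)$. Hence $\sup_{\rho \le 1} \kappa_\rho = \infty$.
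Summing Proposition \ref{prop-Mazya}, with $\rho_0 = 1$, over a $\rho$-covering gives $\Ci(\Omega) \ge c(N) \kappa_\rho$ for all $\rho \le 1$. This proves (b).

Assume (b) and fix $\rho \le 1$. Recall that $\kappa_\rho \le C\rho^{-N}$.
Choose $x_n \to \pd M$ and $\eta_n$ admissible for $\B(x_n,\rho) \setminus \Omega$ with $E(\eta_n)/V_n \to \kappa_\rho$, where $V_n = V(x_n,\rho)$. Put
\[
w_n = \big( \min \{ 1, 2 - 2d_g(x_n,\cdot)/\rho \} - \eta_n \big)_+ .
\]
Then $w_n$ has compact support in $\Omega \cap \B(x_n,\rho)$ and $E(w_n) = O(V_n)$. By (b), $H(w_n) = o(V_n)$.
Since $\eta_n$ vanishes for small $t$, H\"older's inequality gives
\[
t^{-N} \eta_n(t,\omega)^N \le t^{-1} \int_0^\infty |\pd_t \eta_n(t',\omega)|^N dt' .
\]
On $\B(x_n,\rho/2)$ the function $\log t$ ranges in an interval of length $\rho$. So the integral of $\eta_n^N \, dV$ over this ball is at most $\rho E(\eta_n)$.
On the same ball $w_n + \eta_n = 1$. Therefore
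\[
c(N) V_n \le V(x_n,\rho/2) \le 2^{N-1} \big( H(w_n) + \rho E(\eta_n) \big).
\]
Thus $\kappa_\rho \ge c(N)/\rho$, which proves (a).

The last assertion follows from Theorem \ref{theorem-strict} and Proposition \ref{prop-weak}.
\end{proof}

\section{Hardy's inequality under geometric conditions}

Here we give two criteria in which no capacity has to be computed. The first uses the condition
\begin{equation}
\label{O}
\pd B_r \not\subset \Omega \quad \text{for all small } r > 0 .
\end{equation}
Let $\iota(r)$ be the largest geodesic distance from a point of $\pd B_r$ to the set $\pd B_r \setminus \Omega$, with $\iota(r) = \infty$ if this set is empty.
Put $\iota_R = \limsup_{r \to R} \iota(r)/(R-r)$.

\begin{corollary}
\label{cor-slices}
Assume \eqref{O}. If $\iota_R < \infty$, then $C_N(\Omega) > \Lambda$.
If $\iota_R = 0$, then $\kappa(\Omega) = \infty$ and $C_N(\Omega)$ is attained.
\end{corollary}

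\begin{proof}
Let $u \in C_0^\infty(\Omega \setminus \{0\})$ and $0 < \iota(r) < \infty$.
Cover $\pd B_r$, with bounded multiplicity, by closed geodesic balls of radius $\iota(r)$. Each of them contains a zero of $u$.
Since $N > \dim \pd B_r$, Morrey's inequality on these balls gives
$\int_{\pd B_r} |u|^N \le C \iota(r)^N \int_{\pd B_r} |\nabla_T u|^N$, where $\nabla_T$ is the tangential gradient.
Using $|\nabla u|^N \ge |\pd_r u|^N + |\nabla_T u|^N$ and \eqref{1D}, we get
\[
E(u) \ge \Lambda H(u) + c \int_\Omega \Big( \frac{r \log (R/r)}{\iota(r)} \Big)^N |u|^N dV, \qquad r = |x|.
\]
For small $r$ we have $\iota(r) \le \pi r$. Thus \eqref{O} alone implies
\begin{equation}
\label{origin}
C_N(\Omega \cap B_\delta) \to \infty \quad \text{as } \delta \to 0 .
\end{equation}
It follows that $\Ci(\Omega) \ge \Lambda + c \, \iota_R^{-N}$, and Theorems \ref{theorem-strict} and \ref{theorem-compact} apply.
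\end{proof}

\begin{remark}
\rm
The condition $m_0 < |S^{N-1}|$ implies \eqref{O}, and $\iota_R^{N-1} \le C m_R$.
So Corollary \ref{cor-slices} contains \cite[Theorems 4 and 5]{BT}.
To see the difference, remove from $B_R$ one closed radius and, for each $j \ge 1$, the segments $\{ r\omega \mid (1-2^{-j})R \le r < R \}$ with $\omega$ in a finite $4^{-j}$-dense subset of $S^{N-1}$.
The resulting domain has the same function $m(r)$ as the ball. Yet \eqref{O} holds and $\iota_R = 0$, so it has a minimizer.
\end{remark}

The complement of $\Omega$ is called \emph{uniformly fat} if the $N$-capacity of $\overline{B_r(y)} \setminus \Omega$ relative to $B_{2r}(y)$ is at least some $c_0 > 0$, for all $y \notin \Omega$ and $r > 0$.
This holds for Lipschitz domains and for simply connected planar domains.
By a theorem of Lewis \cite{Lewis}, it implies \eqref{geometric} with $p = N$ and $c_N(\Omega) > 0$. Put
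\[
\tau = \limsup_{|x| \uparrow R} \frac{d(x)}{R - |x|} \in [0,1].
\]

\begin{corollary}
\label{cor-fat}
Let the complement of $\Omega$ be uniformly fat. Then
\begin{align*}
C_N(\Omega) > \Lambda \ &\Longleftrightarrow \ 0 \notin \Omega \text{ and } \tau < 1, \\
\kappa(\Omega) = \infty \ &\Longleftrightarrow \ 0 \notin \Omega \text{ and } \tau = 0 .
\end{align*}
\end{corollary}

\begin{proof}
If $0 \in \Omega$, then clearly $\kappa(\Omega) = 0$.
Suppose $\tau > 0$ and take points $x_n$ realizing $\tau$.
Magnify $\Omega$ about $Rx_n/|x_n|$ by the factor $(R - |x_n|)^{-1}$, and use coordinates $y$ centered at that point with inner normal $e_N$.
The magnified domains eventually contain each compact subset of $B_\tau(e_N)$, and the rescaled weights converge there uniformly to $y_N^{-N}$. Hence
\[
\Ci(\Omega) \le \inf_{v \in C_0^\infty(B_\tau(e_N)) \setminus \{0\}} \frac{\int |\nabla v|^N dy}{\int |v|^N y_N^{-N} dy} < \infty .
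\]
For $\tau = 1$ the infimum is $\Lambda$, because every compact subset of $\re^N_+$ can be dilated into $B_1(e_N)$.
By Theorems \ref{theorem-strict} and \ref{theorem-compact}, both implications $\Rightarrow$ follow.

Now let $0 \notin \Omega$. Then $d(x) \le |x|$, so $W_R d^N \to 0$ at the origin, and \eqref{geometric} gives \eqref{origin}.
If $\tau = 0$, then $W_R d^N \to 0$ at $\pd B_R$ as well, and $\Ci(\Omega) = \infty$.

Suppose only that $\tau < \tau' < 1$. For $x$ close to $\pd B_R$ there is $y \notin \Omega$ with $|x-y| \le \tau'(R - |x|)$. Put $r = (R - |y|)/4$.
Near $\pd B_R$ the metric $g$ is comparable to $(R-|x|)^{-2}|dx|^2$, so $\overline{B_r(y)} \subset \B(x,\rho)$ for some $\rho = \rho(\tau')$.
Let $\eta$ be admissible for $\B(x,\rho) \setminus \Omega$, and multiply it by a cut-off function between $B_r(y)$ and $B_{2r}(y)$.
Since $W_R \ge c r^{-N}$ on $B_{2r}(y)$, we obtain $c_0 \le C(E(\eta) + H(\eta)) \le CE(\eta)$.
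By \eqref{BG}, $k(x,\rho)$ has a positive lower bound near $\pd B_R$.
Then \eqref{gap} and \eqref{origin} give $\Ci(\Omega) > \Lambda$, and Theorem \ref{theorem-strict} applies.
\end{proof}

\section{Hardy's inequality for domains with conical points}

A Lipschitz domain has $\tau > 0$, so Theorem \ref{theorem-compact} never provides a minimizer for it.
In this section we characterize attainability when $\Omega$ meets $\pd B_R$ in corners.

Let $x_0 \in \pd\Omega \cap \pd B_R$, and rotate so that $x_0 = -Re_N$.
Let $\Sigma \subset S^{N-1}$ be a nonempty open set whose closure lies in $\{ \omega_N > 0 \}$, and let $\Gamma = \{ r\omega \mid r > 0, \, \omega \in \Sigma \}$.
We call $x_0$ a \emph{conical point with section $\Sigma$} if there is a bi-Lipschitz map $\Phi$ from a ball $B_{r_0}$ onto a neighborhood $U$ of $x_0$ such that $\Phi(0) = x_0$, $\Phi(\Gamma \cap B_{r_0}) = \Omega \cap U$, and
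\begin{equation}
\label{rate}
\| D\Phi - I \|_{L^\infty(B_r)} = o(|\log r|^{-2}) \quad \text{as } r \to 0 .
\end{equation}
No regularity of $\Sigma$ is required. Define
\[
\mu(\Sigma) = \min_{\varphi \in W^{1,N}_0(\Sigma) \setminus \{0\}} \frac{\int_\Sigma |\nabla_\omega \varphi|^N dS}{\int_\Sigma |\varphi|^N \omega_N^{-N} dS}.
\]
The minimum exists by Rellich's theorem. Morrey's inequality gives
\begin{equation}
\label{Morrey}
\| w \|_{L^\infty(\Sigma)} \le C \| \nabla_\omega w \|_{L^N(\Sigma)}, \qquad w \in W^{1,N}_0(\Sigma).
\end{equation}
The hypotheses of the next theorem hold for every polyhedron with $0 \notin \Omega$.

\begin{theorem}
\label{theorem-conical}
Assume \eqref{O}, and let $\pd\Omega \cap \pd B_R$ consist of finitely many conical points, with sections $\Sigma_i$. Then
\[
\Lambda < C_N(\Omega) \le \Ci(\Omega) = \min_i \mu(\Sigma_i),
\]
and $C_N(\Omega)$ is attained if and only if $C_N(\Omega) < \min_i \mu(\Sigma_i)$.
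\end{theorem}

\begin{proof}
Near a conical point with section $\Sigma$, write $x = \Phi(e^{-s}\omega)$ with $(s,\omega) \in Z = (s_0,\infty) \times \Sigma$, and put $D = (\pd_s, \nabla_\omega)$.
By \eqref{rate}, $|x| \log (R/|x|) = e^{-s} \omega_N (1 + o(s^{-2}))$. Hence
\[
|\nabla u|^N dx = |A \, Du|^N ds \, dS, \qquad W_R \, dx = b \, ds \, dS,
\]
where the matrix $A$ and the function $b$ are measurable and
\[
|A - I| + |b \, \omega_N^N - 1| \le \e(s) = o(s^{-2}).
\]
We take $s_0$ so large that $\e \le 1/2$. Let $\varphi \ge 0$ be a minimizer for $\mu = \mu(\Sigma)$.

Apply the definition of $\mu$ on each slice $\{s\} \times \Sigma$. This shows that $E/H \ge \mu - o(1)$ for functions supported in $\{ s > n \}$, as $n \to \infty$.
For $\chi(s/n)\varphi(\omega)$ with $0 \ne \chi \in C_0^\infty(1,2)$, the quotient tends to $\mu$.
Together with \eqref{origin}, this gives $\Ci(\Omega) = \min_i \mu(\Sigma_i)$. So far we have only used $\e(s) \to 0$.
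Corollary \ref{cor-slices} gives $C_N(\Omega) > \Lambda$, and Proposition \ref{prop-weak} gives a minimizer if $C_N(\Omega) < \Ci(\Omega)$.

Suppose now that $C_N(\Omega) = \mu = \mu(\Sigma)$ for one of the points, and that $u$ is a minimizer. By \eqref{positive} we may take $u > 0$.
We shall show that $E(u) = \infty$, a contradiction.

\emph{Step 1: a differential inequality.}
Put $\xi = D \log u$ and $\mathbf{a}(\xi) = |A\xi|^{N-2} A^T A \xi$.
Testing the equation of $u$ with $\eta u^{1-N}$, where $\eta$ is Lipschitz with compact support in $Z$, we get
\begin{equation}
\label{Picone}
\int_Z \mathbf{a}(\xi) \cdot D\eta = \int_Z \big( (N-1)|A\xi|^N + \mu b \big) \eta .
\end{equation}
The choice $\eta = |\psi|^N$ and H\"older's inequality give $\| \psi \xi \|_{L^N} \le C \| D\psi \|_{L^N}$ for $\psi \in C_0^\infty(Z)$.
Take $0 \le \varphi_n \in C_0^\infty(\Sigma)$ converging to $\varphi$ in $W^{1,N}$.
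By the last estimate, $\varphi_n \xi \to \varphi \xi$ in $L^N(I \times \Sigma)$ for every compact interval $I \subset (s_0,\infty)$. Define
\[
p = \varphi \xi, \qquad q = D\varphi = (0, \nabla_\omega \varphi), \qquad z = |p| + |q|,
\]
and, with a subscript $s$ denoting the first component of a vector,
\[
f(s) = \int_\Sigma \varphi \, \mathbf{a}(p)_s \, dS, \qquad \ell(s) = \int_\Sigma z^{N-2} |p-q|^2 dS .
\]
Insert $\eta = \chi(s) \varphi_n^N$ with $\chi \in C_0^\infty(s_0,\infty)$ in \eqref{Picone}, and let $n \to \infty$.
We find that $f$ has a locally absolutely continuous representative, with
\[
-f' = \int_\Sigma L(Ap,Aq) \, dS + \int_\Sigma \big( \mu b \varphi^N - |Aq|^N \big) dS .
\]
The last integral is $O(\e(s))$, since $\varphi$ is a minimizer for $\mu$. By \eqref{L},
\begin{equation}
\label{f'}
f' \le -c \ell + C_1 \e .
\end{equation}
Next put $f_0 = \int_\Sigma \varphi |p|^{N-2} p_s \, dS$.
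The function $\varphi$ is bounded, $|p_s| \le |p-q|$, and $\int_\Sigma z^N dS \le C(1+\ell)$. H\"older's inequality therefore gives, for a.e.\ $s$,
\begin{equation}
\label{f}
|f - f_0| \le C \e (1+\ell)^\alpha, \qquad
|f_0| \le C \ell^{1/2} (1+\ell)^{\frac{N-2}{2N}} \le C (\ell^{1/2} + \ell^\alpha).
\end{equation}

\emph{Step 2: the Riccati argument.}
Let $G(s) = f(s) + C_1 \int_s^\infty \e$. By \eqref{f'} and \eqref{f},
\[
G' \le -c\ell, \qquad |G| \le C(\ell^{1/2} + \ell^\alpha) + o(1/s).
\]
So $G$ is nonincreasing, and for a.e.\ large $s$,
\begin{equation}
\label{Riccati}
G' \le -c \min \{ G^2, |G|^{1/\alpha} \} \quad \text{wherever } |G| \ge 1/s .
\end{equation}
If $G$ were negative somewhere, then $|G| \ge 1/s$ for all large $s$. As $1/\alpha > 1$, \eqref{Riccati} would then drive $G$ to $-\infty$ at a finite value of $s$.
Hence $G \ge 0$, and $G$ is bounded for large $s$.
Now \eqref{Riccati} gives $G' \le -cG^2$ wherever $G \ge 1/s$.
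For $K$ large, $(G - K/s)' \le 0$ wherever $G > K/s$, and so $G = O(1/s)$. We conclude that
\begin{equation}
\label{decay}
f(s) \ge -o(1/s), \qquad \int_s^\infty \ell \le C G(s) \le \frac{C}{s}.
\end{equation}

\emph{Step 3: integrability of $\log u$.}
Choose $s_1 > s_0$ with $u(s_1,\cdot) \in W^{1,N}(\Sigma)$ and $\varphi \nabla_\omega \log u(s_1,\cdot) \in L^N(\Sigma)$; almost every $s_1$ will do.
We claim that $\varphi \log u(s_1,\cdot)$ is bounded.
Let $v = \min \{ |\log u(s_1,\cdot)|, n \}$.
The functions $\varphi v$ and $\varphi v^N$ belong to $W^{1,N}(\Sigma)$ and lie between $0$ and a multiple of $\varphi$. So they belong to $W^{1,N}_0(\Sigma)$.
Testing the equation of $\varphi$ with $\varphi v^N$ and using Young's inequality, we get
$\| v \nabla_\omega \varphi \|_{L^N} \le C ( \| \varphi \nabla_\omega v \|_{L^N} + \| \varphi v \|_{L^N} )$.
By \eqref{Morrey}, for every compact $\Sigma' \subset \Sigma$,
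\[
\| \varphi v \|_{L^\infty} \le C \big( \| \varphi \nabla_\omega v \|_{L^N} + \| \varphi v \|_{L^N(\Sigma')} + |\Sigma \setminus \Sigma'|^{1/N} \| \varphi v \|_{L^\infty} \big).
\]
Fix $\Sigma'$ so large that the last term can be absorbed. The other two terms are bounded independently of $n$, which proves the claim.

\emph{Step 4: a lower bound for $u$.}
By Step 3 and the integrability of $\varphi |q|^{N-2} p$ on the sets $I \times \Sigma$, the function
\[
Y(s) = \int_\Sigma \varphi^2 |q|^{N-2} \log u(s,\omega) \, dS
\]
is finite and locally absolutely continuous, with $Y' = \int_\Sigma \varphi |q|^{N-2} p_s \, dS$.
If $N = 2$, then $Y' = f_0$. If $N \ge 3$, then, since $|p-q| \le z$,
\[
|Y' - f_0| \le C \int_\Sigma z^{N-3} |p-q|^2 dS \le C \int_\Sigma \big( z^{N-2} |p-q|^2 \big)^\alpha dS \le C \ell^\alpha .
\]
In this case $\ell^\alpha$ is integrable at infinity, because \eqref{decay} and H\"older's inequality give $\int_S^{2S} \ell^\alpha \le C S^{(2-N)/N}$.
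By \eqref{f} and \eqref{decay}, $f - f_0$ is also integrable at infinity.
So $Y' - f$ is integrable at infinity for every $N \ge 2$, and \eqref{decay} yields $Y(s) \ge -o(\log s)$.

The weight $\varphi^2 |q|^{N-2}$ has a finite positive integral. Therefore $\sup_\Sigma u(s,\cdot)^N \ge 1/s$ for large $s$.
Since $u(s,\cdot) \in W^{1,N}_0(\Sigma)$ for a.e.\ large $s$, \eqref{Morrey} gives $\int_\Sigma |\nabla_\omega u|^N dS \ge c/s$. Thus $E(u) = \infty$.
\end{proof}

The next theorem shows that \eqref{rate} is sharp.
It also extends the planar example of \cite{BT} to all dimensions.
The idea comes from Schr\"odinger operators, where a repulsive inverse-square tail can produce an eigenfunction at the bottom of the essential spectrum.
Let $\Sigma_\theta$ be the spherical cap of radius $\theta$ about $e_N$.

\begin{theorem}
\label{theorem-example}
Let $N \ge 2$ and $0 < \theta < \pi/2$. There are Lipschitz domains $\Omega'' \subset \Omega' \subset B_R \setminus B_{R/2}$ with the following properties.
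They meet $\pd B_R$ only at $-Re_N$ and coincide near this point, which is conical with section $\Sigma_\theta$ if $o$ is replaced by $O$ in \eqref{rate}.
For both domains $C_N = \Ci = \mu(\Sigma_\theta) > \Lambda$. This value is attained on $\Omega'$ and is not attained on $\Omega''$.
\end{theorem}

\begin{proof}
Integration along meridians shows that $\mu(\Sigma_\theta)$ is the infimum of
\[
\int_0^\theta |\varphi'|^N \sin^{N-2}\gamma \, d\gamma \Big/ \int_0^\theta |\varphi|^N \tan^{N-2}\gamma \, \cos^{-2}\gamma \, d\gamma, \qquad \varphi(\theta) = 0 .
\]
For $0 < \beta \le 1$ we have $\sin \beta\gamma \ge \beta \sin\gamma$, $\tan \beta\gamma \le \beta \tan\gamma$ and $\cos \beta\gamma \ge \cos\gamma$. A change of variable gives
\begin{equation}
\label{caps}
\mu(\Sigma_{\beta\theta}) \ge \beta^{-N} \mu(\Sigma_\theta).
\end{equation}
Put $\mu = \mu(\Sigma_\theta)$ and fix $\theta' \in (\theta,\pi/2)$. By \eqref{caps}, $\mu(\Sigma_{\theta'}) < \mu$.
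So there are $T > 1$ and $\psi \in C_0^\infty((0,T-1) \times \Sigma_{\theta'})$ with $\int |D\psi|^N < \mu \int |\psi|^N \omega_N^{-N}$.
For large $S$, choose a smooth function $\vartheta : \re \to [\theta/2,\theta']$ with
\[
\vartheta(s) = \theta' \quad (s \le S-1), \qquad \vartheta(s) = (1 - 64 s^{-2})\theta \quad (s \ge S),
\]
and set
\[
\Omega_a = \{ -Re_N + e^{-s}\omega \mid s > a, \ \omega \in \Sigma_{\vartheta(s)} \}, \qquad S - T \le a \le S+1 .
\]
These are Lipschitz domains in $B_R \setminus B_{R/2}$.
A map $\Phi$ satisfying \eqref{rate} with $O$ in place of $o$ is obtained by multiplying the polar angle $\gamma$ by $1 - 64 s^{-2}\chi(\gamma)$, where $\chi$ is smooth, equals $1$ on $[0,\theta]$, and vanishes for $\gamma \ge \pi/2$.
The first part of the proof of Theorem \ref{theorem-conical} gives $\Ci(\Omega_a) = \mu > \Lambda$.

In the coordinates $(s,\omega)$ that define $\Omega_a$, we have $A = I$ and $b = \omega_N^{-N}(1 + O(e^{-s}))$.
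For large $S$, a translate of $\psi$ shows that $C_N(\Omega_{S-T}) < \mu$, while \eqref{caps} gives
\begin{equation}
\label{slice}
\mu \int b |w|^N dS \le (1 - 64 s^{-2}) \int |\nabla_\omega w|^N dS, \qquad s \ge S, \ w \in W^{1,N}_0(\Sigma_{\vartheta(s)}).
\end{equation}
Hence $C_N(\Omega_a) = \mu$ for $a \ge S$. Let $a^*$ be the infimum of those $a$ for which $C_N(\Omega_a) = \mu$.
Every compact subset of $\Omega_{a^*}$ lies in some $\Omega_a$ with $a > a^*$. So $C_N(\Omega_{a^*}) = \mu$ and $S - T < a^* \le S$.

For $a < a^*$, Proposition \ref{prop-weak} gives a minimizer $u = u_a \ge 0$ on $\Omega_a$ with $H(u) = 1$ and $E(u) < \mu$.
We test its equation with $\eta u$, where $\eta = \min \{ (s-S)_+, n \}^2$.
Use \eqref{slice}, the inequality $|\nabla_\omega u|^N \le |Du|^N - |Du|^{N-2} (\pd_s u)^2$, and $64 S^{-2} \le 1/2$. This gives
\[
64 \int \frac{\eta}{s^2} |Du|^N + \frac12 \int \eta |Du|^{N-2} (\pd_s u)^2 \le \int |\eta'| \, u \, |Du|^{N-2} |\pd_s u| .
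\]
Since $|\eta'| \le 2\sqrt{\eta}$, we have $|\eta'| u |\pd_s u| \le \frac12 \eta (\pd_s u)^2 + 2u^2$.
Also $\mu \int_{s>S} u^N \le E(u)$, and $\mu^{-2/N} \le \alpha^{-2} \le 4$. Letting $n \to \infty$, we obtain
\[
16 \int_{s > 2S} |Du|^N \le 2 \int_{s > S} u^2 |Du|^{N-2} \le 2 \mu^{-2/N} E(u) \le 8\mu .
\]
By \eqref{slice}, $\int_{s > 2S} u_a^N \, dV \le 1/2$.

Let $\chi_1$ be smooth, equal to $1$ for $s \le S$ and to $0$ for $s \ge 2S$, and put $s_a = s - (a^* - a)\chi_1(s)$.
For $a$ close to $a^*$, the map $(s,\gamma) \mapsto (s_a, \gamma \vartheta(s_a)/\vartheta(s))$ defines a diffeomorphism $\Psi_a : \Omega_{a^*} \to \Omega_a$.
It is the identity for $s \ge 2S$, and it tends to the identity in $C^1$ as $a \uparrow a^*$.
Thus the functions $u_a \circ \Psi_a$ form a minimizing family for $\Omega_{a^*}$.
They keep mass at least $1/2 - o(1)$ in $\{ s \le 2S \}$, which is relatively compact in $M$.
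By Proposition \ref{prop-weak}(ii), $\Omega' = \Omega_{a^*}$ has a minimizer.
A minimizer on $\Omega'' = \Omega_{S+1}$ would also be one on $\Omega'$, contrary to \eqref{positive}.
\end{proof}

\begin{remark}
\rm
If $64 s^{-2}$ is replaced by $s^{-3}$, then \eqref{rate} holds, and still $C_N(\Omega_{S-T}) < \mu = C_N(\Omega_S)$.
So both alternatives of Theorem \ref{theorem-conical} occur.
\end{remark}

\section{Nonexistence of a minimizer for subdomains when $\kappa(\Omega) < \infty$}

We finally show that the condition $\kappa(\Omega) = \infty$ cannot be weakened.
Whenever it fails, the behavior found in Theorem \ref{theorem-example} occurs inside $\Omega$, at every level above $\Ci(\Omega)$.

\begin{theorem}
\label{theorem-nonexistence}
Let $\kappa(\Omega) < \infty$, so that $\Ci(\Omega) < \infty$, and let $\mu > \Ci(\Omega)$.
There are a domain $\Omega' \subset \Omega$ with $\sup_{\Omega'} |x| = R$ and a closed ball $B \subset \Omega' \setminus \{0\}$ such that, for $\Omega'' = \Omega' \setminus B$,
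\[
C_N(\Omega') = \Ci(\Omega') = C_N(\Omega'') = \Ci(\Omega'') = \mu ,
\]
and this value is attained on $\Omega'$ but not on $\Omega''$.

Consequently, a bounded domain has $\kappa = \infty$ if and only if all its subdomains with the same $R$ have minimizers.
\end{theorem}

\begin{proof}
All compact sets below lie in $\Omega \setminus \{0\}$.
For such a set $K$, let $X(K)$ consist of the functions in $W^{1,N}(\re^N)$ that vanish a.e.\ outside $K$. Let $\la(K)$ be the infimum of $E/H$ on $X(K) \setminus \{0\}$.
Adding a null set to $K$ does not change $X(K)$. For disjoint sets, $X(K \cup K') = X(K) \oplus X(K')$.
We need two further properties.
\begin{enumerate}
\item[(P1)] If $K_n$ decreases to $K$, $u_n \in X(K_n)$, $H(u_n) = 1$ and $E(u_n)$ is bounded, then a subsequence converges weakly, and strongly in $L^N$, to some $u \in X(K)$ with $H(u) = 1$.
In particular $\la(K_n) \to \la(K)$, and $\la(K)$ is attained if it is finite.
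\item[(P2)] If $K \subset T$ and $\la(T) \le \nu < \la(K)$, then $\la(K') = \nu$ for some compact $K'$ with $K \subset K' \subset T$.
\end{enumerate}
The first follows from Rellich's theorem, and the second is proved in the Appendix.
Since $\mu > \Ci(\Omega)$, (P2) with $K = \emptyset$ shows that every $\nu \ge \mu$ is the value of $\la$ on some compact set disjoint from a prescribed $M_\delta$.

Fix $T_0$ with $\la(T_0) = \mu$. Call $u$ \emph{anchored} if $\int_{T_0} |u|^N dV > H(u)/2$.
Call a pair $K \subset T$ \emph{good} if $\la(K) > \la(T) = \mu$ and all minimizers for $\la(T)$ are anchored.
Starting from the good pair $(K_0,T_0) = (\emptyset,T_0)$, we construct good pairs $(K_j,T_j)$ in which $K_j$ has finitely many components.

Let $(K_{j-1},T_{j-1})$ be given. By (P1) there is $\e \in (0,1/j)$ such that $\mu + \e < \la(K_{j-1})$ and every nonzero $u \in X(T_{j-1})$ with $E(u) \le (\mu+\e)H(u)$ is anchored.
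By (P2), choose $K'$ between $K_{j-1}$ and $T_{j-1}$ with $\la(K') = \mu + \e$.
Let $u_j$ be a minimizer for $\la(K')$ with $H(u_j) = 1$. It is anchored.

Next choose a compact set $F_j$, disjoint from $T_{j-1} \cup M_{1/j}$, with $\la(F_j) = \mu + 1/j$.
Choose also a polygonal line $P_j \subset \Omega \setminus \{0\}$ that meets every component of $K_{j-1}$ and the set $\{ |x| > R - 1/j \}$. The pair
\[
K = K' \cup F_j \cup P_j, \qquad T = T_{j-1} \cup F_j \cup P_j
\]
is good, because $P_j$ is a null set and $T$ has the same minimizers as $T_{j-1}$.

Let $K^\delta \subset T^\delta$ be the closed $\delta$-neighborhoods of these sets.
For small $\delta$ they lie in $\Omega \setminus \{0\}$. By (P1) we may also arrange that $\la(K^\delta) > \mu$, and that every nonzero $u \in X(T^\delta)$ with $E(u) \le \mu H(u)$ is anchored.
Put $K_j = K^\delta$. Each of its components contains a ball of radius $\delta$, so there are finitely many.
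Since $\la(T^\delta) \le \mu$, (P2) gives $T_j$ between $K_j$ and $T^\delta$ with $\la(T_j) = \mu$. The pair $(K_j,T_j)$ is good.

Set $\Omega' = \bigcup_j K_j$. The connected set $K_{j-1} \cup P_j$ lies in the interior of $K_j$.
So $\Omega'$ is a domain, $\sup_{\Omega'} |x| = R$, and every compact subset of $\Omega'$ lies in some $K_j$.
Hence $C_N(\Omega') \ge \mu$, while the sets $F_j$ show that $\Ci(\Omega') \le \mu$.
The functions $u_j$ form a minimizing sequence for $\Omega'$. They are anchored, so their weak limit points are nonzero.
By Proposition \ref{prop-weak}(ii), $C_N(\Omega')$ is attained.

Let $B \subset \Omega'$ be any closed ball. Then $\Omega'' = \Omega' \setminus B$ is a domain, and
\[
\mu = C_N(\Omega') \le C_N(\Omega'') \le \Ci(\Omega'') = \Ci(\Omega') = \mu .
\]
A minimizer on $\Omega''$ would be a minimizer on $\Omega'$ that vanishes on $B$, contrary to \eqref{positive}.

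The last assertion follows from this and Theorem \ref{theorem-compact}, since $\kappa$ does not decrease on passing to a subdomain with the same $R$.
\end{proof}

\appendix
\section{An intermediate value property}

We prove (P2). Let $K \subset T$ be compact, with $\la(T) \le \nu < \la(K)$.

\begin{proof}
Write $\re^N \setminus K$ as a countable union of open balls, and remove them from $T$ one at a time.
The resulting sets decrease to $K$. By (P1), $\la$ exceeds $\nu$ after finitely many steps.
So there are a compact set $F$ with $K \subset F \subset T$ and a ball $B_{r_1}(y)$ disjoint from $K$ such that
\[
\phi(r) = \la(F \setminus B_r(y)), \qquad 0 \le r \le r_1,
\]
satisfies $\phi(0) \le \nu < \phi(r_1)$. The function $\phi$ is nondecreasing, and it is left continuous by (P1).

It is also right continuous. To see this, let $u \in X(F \setminus B_r(y))$.
If $r > 0$, multiply $u$ by a cut-off function that vanishes on $B_{r+\e}(y)$, equals $1$ outside $B_{r+2\e}(y)$, and has gradient at most $1/\e$.
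Since $u = 0$ in $B_r(y)$, integration along rays gives
\[
\e^{-N} \int_{B_{r+2\e}(y)} |u|^N dx \le C \int_{B_{r+2\e}(y) \setminus B_r(y)} |\nabla u|^N dx \to 0 .
\]
Hence the products converge to $u$ in $W^{1,N}$.
If $r = 0$, truncate $u$ and use cut-off functions whose gradients tend to zero in $L^N$; these exist because $\{y\}$ has zero capacity.
In both cases $u$ is a limit of elements of the spaces $X(F \setminus B_{r'}(y))$ with $r' > r$, which proves right continuity.

Thus $\phi : [0,r_1] \to (0,\infty]$ is continuous, and it takes the value $\nu$.
\end{proof}

\end{document}
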